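\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Cvar}{\mathcal{C}^{\mathrm{var}}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\mom}[1]{[\![#1]\!]_n}

\begin{document}

\title{\sffamily\bfseries Non-Perturbative Bounds on the Large Orders\\ for Self-Avoiding Membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
David and Wiese argued that the $n$-th order of perturbation theory for self-avoiding tethered membranes grows as $(-\CC)^n(n!)^{1-\epsilon/D}$, with $\CC$ fixed by a non-local instanton. They bounded $\CC$ from below by a Gaussian variational value $\Cvar$. We prove the matching upper bound $\CC\le(1+K/d)\,\Cvar$, where $d$ is the bulk dimension and $K$ is an absolute constant. It holds for all $0<D<2$ and all $\epsilon\ge0$, including the critical line $\epsilon=0$, where the $1/d$ expansion has infrared divergences. Here a non-integer $D$ is realized as the spectral dimension of a Gaussian manifold. We also prove that $\CC$ is continuous at $\epsilon=0$. The limits $d\to\infty$ and $\epsilon\to0$ therefore commute, as had been conjectured. Finally we prove that $\CC$ is the true growth rate of the perturbative coefficients. This holds without cutoff for $\epsilon>D$, and for every $\epsilon>0$ with a short-distance cutoff that is removed after $n\to\infty$.
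\end{abstract}

\section{Introduction}

Tethered membranes with self-avoidance \cite{KKN} are described by an extension of the Edwards model for polymers, the self-avoiding membrane (SAM) model \cite{KN}. A manifold of internal dimension $D$ fluctuates in $\mathbb{R}^d$ and repels itself on contact. The coupling has dimension $\epsilon=2D-d(2-D)/2$. The model is renormalizable \cite{DDG}, and its exponents are computed by expanding around the line $\epsilon=0$. The usefulness of this expansion depends on its large orders.

David and Wiese \cite{DW98} adapted Lipatov's method \cite{Lip} to this problem. Their semiclassical argument gives for the coefficients of the partition function
\begin{equation}
z_n\ \sim\ (-\CC)^n\,(n!)^{1-\epsilon/D}\ ,
\label{law}
\end{equation}
where $\CC$ is determined by an instanton potential in bulk space. A Gaussian trial state gives
\begin{equation}
\CC\ \ge\ \Cvar\ =\ \tfrac12\,\Gamma(1-D/2)^{-d/D}\ .
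\label{Cvar}
\end{equation}
A formal expansion around this state indicates that $\CC/\Cvar\to1$ as $d\to\infty$ at fixed $\epsilon>0$. Such an expansion cannot exclude a different, dominant instanton. Moreover, its terms have infrared (IR) divergences at $\epsilon=0$, which is the case needed for the $\epsilon$-expansion. In Sect.~6.7 of \cite{DW98} it was conjectured that these divergences drop out of the instanton action, so that $\CC$ is regular as $\epsilon\to0$ and the limits $d\to\infty$ and $\epsilon\to0$ can be exchanged. The same authors later computed the fluctuation determinant \cite{DW05}. They found further IR divergences, and for the determinant the two limits do not commute.

Rigorous results come from the theory of intersection local times, which is well developed for Brownian paths \cite{Chen}. For fractional Brownian motion, Hu, Nualart and Song \cite{HNS} obtained an upper bound with the factorial of (\ref{law}) in the range corresponding to $\epsilon>D$. Chen, Li, Rosi\'nski and Shao \cite{CLRS} proved the existence of a growth rate for the intersections of independent paths. They gave explicit bounds for it, of which the upper one diverges as $\epsilon\to0$. Existence of such rates was extended to Gaussian fields in \cite{KM}. For $D\ne1$ we know of no earlier upper bound that stays finite at $\epsilon=0$, or that approaches $\Cvar$ at large $d$ and fixed $\epsilon$.

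\medskip

The plan of the paper and its results are as follows. In Sect.~\ref{s.model} we define the model and the constant $\CC$. Non-perturbative statements need a positive measure, which dimensional continuation does not provide. We therefore use Gaussian manifolds whose density of modes is exactly that of the $D$-dimensional Laplacian. All our results refer to these manifolds.

In Sect.~\ref{s.var} we show that $\CC/\Cvar$ increases with $d$ at fixed $D$. This reduces the upper bound to the vicinity of $\epsilon=0$. In Sect.~\ref{s.flow} we bound the free energy of a membrane in an arbitrary potential by means of a local flow equation.

In Sect.~\ref{s.upper} we construct supersolutions of this equation and obtain our main result. \textit{There is an absolute constant $K$ such that for all $0<D<2$ and all integers $d\ge1$ with $\epsilon\ge0$,}
\begin{equation}
1\ \le\ \frac{\CC}{\Cvar}\ \le\ 1+\frac K8\,(2-D)\ \le\ 1+\frac Kd\ .
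\label{A}
\end{equation}

In Sect.~\ref{s.orders} we prove two further results. First, \textit{at fixed $d$,}
\begin{equation}
\lim_{\epsilon\to0^+}\CC\ =\ \CC\big|_{\epsilon=0}\ .
\label{B}
\end{equation}
Together with (\ref{A}), this shows that the two limits commute. Second, we prove (\ref{law}) in the following form. Let $z_n(\ell)$ be the coefficients when points closer than a fraction $\ell$ of the size of the membrane do not interact, and put $c_n(\ell)=\big[|z_n(\ell)|/(n!)^{1-\epsilon/D}\big]^{1/n}$. \textit{For every $\epsilon>0$,}
\begin{equation}
\lim_{\ell\to0}\ \liminf_{n\to\infty}c_n(\ell)\ =\ \lim_{\ell\to0}\ \limsup_{n\to\infty}c_n(\ell)\ =\ \CC\ .
\label{C}
\end{equation}
\textit{For $\epsilon>D$ no cutoff is needed, and $c_n(0)\to\CC$.}

Sect.~\ref{s.concl} lists what remains open. Two technical estimates are derived in the appendices.

\section{The SAM model and its instanton constant}
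\label{s.model}

\subsection{The model}

Fix $0<D<2$ and an integer $D_0\ge1$. The manifold is the $D_0$-dimensional torus of side $L$ and volume $\CV=L^{D_0}$. Without self-avoidance, the $d$ components of $\vec r(x)$ are independent Gaussian fields with propagator $1/\omega(k)$, where $\omega(k)\propto|k|^{2D_0/D}$. Kernels of this type were used for manifolds in \cite{DDG93}. We normalize $\omega$ by
\begin{equation}
\int_{\omega(k)\le E}\frac{\rmd^{D_0}k}{(2\pi)^{D_0}}\ =\ \int_{q^2\le E}\frac{\rmd^Dq}{(2\pi)^D}\ =\ c_D\,E^{D/2}\ ,\qquad c_D=\frac{(4\pi)^{-D/2}}{\Gamma(1+D/2)}\ .
\label{dos}
\end{equation}
Thus $D$ is the spectral dimension, and the integral of any function of $\omega$ has its dimensionally continued value. For $D_0=D=1$ this is the Edwards model. For $D_0=2$ it is a surface whose kernel tends to $k^2$ as $D\to2$. The zero mode is given the weight $\omega(0)=L^{-2D_0/D}$, which respects scaling and has no effect on self-avoidance. Averages in this free theory are written $\langle\cdots\rangle$.

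We use the abbreviations
\begin{equation}
\alpha=\frac{D}{2-D}\ ,\qquad \sigma=\frac\epsilon D=2-\frac{d}{2\alpha}\ ,\qquad \Gamma=\Gamma(1-D/2)\ .
\end{equation}
The field scales as $\vec r\sim\CV^{1/(2\alpha)}$. In bulk space, $\|\cdot\|$ is the $L^2$ norm, and $P_t=\rme^{t\Delta/2}$ is the convolution with $\delta_t(\vec r)=(2\pi t)^{-d/2}\rme^{-\vec r^{\,2}/2t}$. The letter $c$ denotes positive constants that may change from line to line.

The interaction is $\beta=\lim_{\eta\to0}\beta_\eta$, where
\begin{equation}
\beta_\eta=\iint_{|x-y|\ge\ell L}\delta_{2\eta}\big(\vec r(x)-\vec r(y)\big)\ .
\end{equation}
We always assume $\ell>0$ if $\epsilon\le D$. For $\epsilon>0$ the limit then exists in all moments (Appendix~\ref{a.smooth}), and $\beta$ scales as $\CV^\sigma$. At unit volume the partition function is $\mathcal Z(g)=\langle\rme^{-g\beta/2}\rangle$, with coefficients
\begin{equation}
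z_n(\ell)=\frac{(-1)^n}{2^n\,n!}\,\langle\beta^n\rangle_{\CV=1}\ .
\label{zn}
\end{equation}
Let $Q$ be the covariance matrix of one component of the $n$ vectors $\vec r(x_i)-\vec r(y_i)$. Then
\begin{equation}
\langle\beta_\eta^n\rangle=(2\pi)^{-nd/2}\int_{\{x_i,y_i\}}\det(Q+2\eta)^{-d/2}\ .
\label{det}
\end{equation}
These moments increase when $\eta$ decreases. They also increase when the kernel $\omega$ is replaced by a larger one.

\subsection{The instanton constant}

By a potential we mean a real continuous function $V\in L^2(\mathbb R^d)$ that vanishes at infinity. The free energy density of the phantom membrane in $V$ is defined with a mass as IR regulator:
\begin{equation}
\CE_m[V]=-\lim_{\CV\to\infty}\frac1\CV\log\Big\langle\rme^{-\int_x\left(V(\vec r)+m^2\vec r^{\,2}/2\right)}\Big\rangle\ ,\qquad \CE[V]=\lim_{m\to0}\CE_m[V]\ .
\label{Edef}
\end{equation}
The first limit exists by Appendix~\ref{a.limit}. The second is monotone, so $\CE=\inf_m\CE_m$. Clearly $\CE$ increases with $V$, and $|\CE[V]-\CE[V']|\le\sup|V-V'|$. Under the dilation $V\to u\,V(u^{1/(2\alpha)}\vec r)$ one has
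\begin{equation}
\CE\to u\,\CE\ ,\qquad \|V\|^2\to u^\sigma\|V\|^2\ .
\label{scale}
\end{equation}

In \cite{DW98} the instanton is a saddle point of $\mathcal S=\CE[V]+\frac12\|V\|^2$, and its contribution to (\ref{law}) has the constant $[(1-\sigma)/\mathcal S]^{1-\sigma}$. Stationarity under (\ref{scale}) gives $\CE=-\frac\sigma2\|V\|^2$. At a saddle point this constant is therefore equal to the dilation invariant ratio in
\begin{equation}
\CC\ =\ \sup_{V:\ \CE[V]<0}\ \frac{(-\CE[V]/\sigma)^\sigma}{\frac12\|V\|^2}\ .
\label{Cdef}
\end{equation}
We take (\ref{Cdef}) as the definition of $\CC$. It selects the dominant instanton, and it does not require the supremum to be attained. At $\sigma=0$ the numerator is $1$, and $1/\CC$ is the threshold value of $\frac12\|V\|^2$ for binding the membrane. For polymers in $d=4$ this threshold is given by the sharp Sobolev inequality, and one recovers the value $\CC=3/(4\pi^2)$ of \cite{DW98}.

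For $\sigma>0$, (\ref{Cdef}) says that $\CC$ is the best constant in
\begin{equation}
-\CE[V]\ \le\ \sigma\left(\tfrac12\,\CC\,\|V\|^2\right)^{1/\sigma}\ .
\label{Keller}
\end{equation}
Upper bounds on $\CC$ will be obtained from the following criterion. For any $\lambda,y>0$ and $\sigma\ge0$,
\begin{equation}
-\CE[V]\le\sigma y\ \text{ for all }\|V\|\le\lambda\qquad\Longrightarrow\qquad \CC\le 2y^\sigma/\lambda^2\ .
\label{crit}
\end{equation}
For $\sigma>0$ one dilates $V$ until $\|V\|=\lambda$. For $\sigma=0$ it follows directly from the definition.

\section{Gaussian variational bound and monotonicity in $d$}
\label{s.var}

Consider one component with the trial kernel $\omega+m^2$. By (\ref{dos}), its variance in infinite volume is $A=(4\pi)^{-D/2}\,\Gamma\,m^{D-2}$. In terms of $y=m^2A$,
\begin{equation}
4\pi A=\Gamma^{2/D}\,y^{-1/\alpha}\ .
\end{equation}
Its relative entropy per unit volume, with respect to the free field, is
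\begin{equation}
\frac12\int\frac{\rmd^Dq}{(2\pi)^D}\left[\log\Big(1+\frac{m^2}{q^2}\Big)-\frac{m^2}{q^2+m^2}\right]=\frac yD-\frac y2=\frac y{2\alpha}\ .
\end{equation}

We apply the variational method of \cite{DW98} to only some of the components. Let $V$ be a potential on $\mathbb R^d$ with $\CE[V]<0$. Add $j\ge1$ components $\vec z$, and assume that $\sigma'=\sigma-j/(2\alpha)\ge0$. Put
\begin{equation}
W(\vec r,\vec z)=V(\vec r)\,\frac{\delta_A(\vec z)}{\|\delta_A\|^2}\ ,\qquad \|W\|^2=(4\pi A)^{j/2}\,\|V\|^2\ .
\end{equation}
The trial average of $\delta_A(\vec z)/\|\delta_A\|^2$ tends to $1$ as $\CV\to\infty$. Jensen's inequality for the field $\vec z$, at fixed $\vec r$, therefore gives
\begin{equation}
\CE[W]\le\CE[V]+\frac{jy}{2\alpha}\ .
\end{equation}
For $y<-\CE[V]/\sigma$ this implies $-\CE[W]>\sigma'y$. The ratio (\ref{Cdef}) for $W$ is then at least $\Gamma^{-j/D}y^\sigma/(\frac12\|V\|^2)$. Letting $y\to-\CE[V]/\sigma$, we find $\CC(D,d+j)\ge\Gamma^{-j/D}\,\CC(D,d)$. In other words,
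\begin{equation}
\CC/\Cvar\quad\text{is non-decreasing in $d$ at fixed $D$, for } 0\le d\le4\alpha\ .
\label{mono}
\end{equation}

For $d=0$ the potential is a number, $\CE=V$ and $\sigma=2$, so that $\CC=\frac12=\Cvar$. Thus (\ref{mono}) contains the known bound (\ref{Cvar}). It also shows that the upper bound in (\ref{A}) needs to be proved only for $d=\lfloor4\alpha\rfloor$.

\section{A flow inequality for the free energy}
\label{s.flow}

We now need a lower bound on $\CE[V]$ that holds for all $V$. It suffices to take $V=-f$, with $f\ge0$ Lipschitz and of compact support. Indeed, $\max(-V,0)$ is a uniform limit of such functions with $\|f\|\le\|V\|$. Let $f^*$ be the symmetric decreasing rearrangement of $f$. It is Lipschitz as well, and $\|f^*\|=\|f\|$. Define
\begin{equation}
N(t)=\nu\,t^{-\alpha}\ ,\qquad \nu=c_D^{\alpha+1}(\alpha+1)^\alpha\ .
\label{Ndef}
\end{equation}
Consider a rotation invariant function $\bar f(t,\vec r)$, $0<t\le T$, which is $C^1$, and piecewise $C^2$ in $\vec r^{\,2}$. We call it a \textit{barrier} if
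\begin{equation}
\bar f\ge P_tf^*\qquad\text{and}\qquad \partial_t\bar f\ \ge\ \frac12\Delta\bar f+\frac{|\nabla\bar f|^2}{2N(t)}\ .
\label{barrier}
\end{equation}
In this section we prove that for every barrier
\begin{equation}
-\CE[-f]\ \le\ \sup_{\vec r}\bar f(T,\vec r)\ .
\label{flow}
\end{equation}
The differential equation underlying (\ref{barrier}) is the local potential form of Polchinski's equation \cite{Pol}, with Litim's cutoff \cite{Lit}. The idea of majorizing an exact flow by a Hamilton--Jacobi equation goes back to Brydges and Kennedy \cite{BK}.

\subsection{One slice}

Let $\vec\xi(x)$ have independent centered Gaussian components. Suppose that their covariance operator satisfies $G\le\delta\tau$ and $G(x,x)=\delta t$. Put $\bar N=\delta t/\delta\tau$. For bounded Lipschitz $f$ define
\begin{equation}
f_t=\bar N\log P_t\,\rme^{f/\bar N}\ ,\qquad\text{so that}\qquad \partial_tf_t=\frac12\Delta f_t+\frac{|\nabla f_t|^2}{2\bar N}\ .
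\label{CH}
\end{equation}
Then for any background $\vec r(x)$,
\begin{equation}
\Big\langle\exp\int_xf(\vec r+\vec\xi)\Big\rangle_{\xi}\ \le\ \exp\int_xf_{\delta t}(\vec r)\ .
\label{KLS}
\end{equation}
This is the decoupling inequality of Klein, Landau and Shucker \cite{KLS}, in the operator form of \cite{CDP}. We recall a proof.

Let $\vec\xi_u$, $0\le u\le\delta t$, be the Brownian motion in field space with covariance $uG/\delta t$. Put $M_u=\int_xf_{\delta t-u}(\vec r+\vec\xi_u)$ and $I_u=\int_x|\nabla f_{\delta t-u}(\vec r+\vec\xi_u)|^2$. By It\^o's formula and (\ref{CH}), $M$ has drift $-I_u/2\bar N$. Since $G\le\delta\tau$, its quadratic variation grows at a rate at most $I_u/\bar N$. Hence $\rme^{M}$ is a bounded supermartingale, which gives (\ref{KLS}).

The map $f\to f_t$ is monotone, and it commutes with translations and with adding constants. It therefore increases neither the supremum nor the Lipschitz constant.

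\subsection{Iteration}

Let $\tau_j=j\,\delta\tau$. We cut the propagator into the slices $\min(1/\omega,\tau_j)-\min(1/\omega,\tau_{j-1})$, each of which lies between $0$ and $\delta\tau$. The first $j$ slices have total variance $t_j=t_L(\tau_j)$, where
\begin{equation}
t_L(\tau)=\frac1\CV\sum_k\min\big(1/\omega(k),\tau\big)\ \xrightarrow[L\to\infty]{}\ t(\tau)=\int_0^\tau c_D\,u^{-D/2}\,\rmd u\ .
\end{equation}
Eliminating $\tau$ shows that $\rmd t/\rmd\tau$ is the function $N(t)$ of (\ref{Ndef}).

We keep enough slices to reach $t=T$. On $(t_{j-1},t_j]$ we put $\bar N(t)=N_j=(t_j-t_{j-1})/\delta\tau$. Since $t_L$ is concave, $N_j\ge N_{j+1}$. As $L\to\infty$, $1/N_j$ tends to the average of the continuous function $1/N$ over the corresponding interval. Hence
\begin{equation}
\lim_{\delta\tau\to0}\ \lim_{L\to\infty}\ \int_0^T\Big|\frac1{\bar N}-\frac1N\Big|\,\rmd t=0\ .
\label{Nerr}
\end{equation}

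From now on $f_t$ solves (\ref{CH}) with this piecewise constant $\bar N(t)$, and $f_0=f$. We apply (\ref{KLS}) to the slices $j=1,2,\dots$ in turn, and bound the remaining average by a supremum. This gives
\begin{equation}
\frac1\CV\log\Big\langle\rme^{\int_xf(\vec r)}\Big\rangle\ \le\ \sup f_T\ .
\label{iter}
\end{equation}

\subsection{Symmetrization and comparison}

We first show that $\sup f_T$ can only increase when $f$ is replaced by $f^*$. This is a standard comparison of concentrations \cite{Sym}. Let $w,w'\ge0$ be integrable, with $w'$ symmetric decreasing. Write $w\prec w'$ if $\int_Ew\le\int_{E^*}w'$ for every set $E$, where $E^*$ is the centered ball of the same volume. This implies $\sup w\le\sup w'$. The relation is preserved by two operations.

\begin{itemize}
\item It is equivalent to $\int(w-u)_+\le\int(w'-u)_+$ for all $u\ge0$. It is therefore preserved when a convex increasing function vanishing at $0$ is applied to both sides.
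\item It is preserved by $P_t$. Indeed, $P_t1_{E^*}$ is symmetric decreasing, and Riesz' rearrangement inequality gives $\int_EP_tw\le\int w^*P_t1_{E^*}\le\int_{E^*}P_tw'$.
\end{itemize}

Within the $j$-th interval, $w=\rme^{f_t/N_j}-1$ evolves by $P_t$. At its end, $w$ is replaced by $(1+w)^{N_j/N_{j+1}}-1$, which is a convex increasing function of $w$. This proves the claim, and we may assume $f=f^*$.

Let $B$ be the Lipschitz constant of $f$. For $\zeta>0$ consider
\begin{equation}
h=f_t-\bar f-\frac{B^2}2\int_0^t\Big|\frac1{\bar N}-\frac1N\Big|-\zeta t\ .
\end{equation}
Since $\bar f\ge P_tf\ge0$, we have $\limsup h\le0$, uniformly, as $t\to0$ or $|\vec r|\to\infty$. If $h$ were positive somewhere, it would have a maximum with $0<t\le T$. There the left time derivative of $h$ is non-negative, $\nabla f_t=\nabla\bar f$, and $\Delta f_t\le\Delta\bar f$. (Where the second derivative of $\bar f$ jumps, we use its one-sided value.) But then (\ref{CH}) and (\ref{barrier}) give $\partial_th\le-\zeta$, a contradiction.

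Thus $h\le0$. The mass term in (\ref{Edef}) only lowers the average, so (\ref{iter}) and (\ref{Nerr}) give (\ref{flow}).

\section{Beyond the variational approximation: the upper bound}
\label{s.upper}

In this section $d=\lfloor4\alpha\rfloor$ and $a=d/4$, so that
\begin{equation}
0\le\alpha-a<\tfrac14\ ,\qquad \sigma=2(\alpha-a)/\alpha\ .
\end{equation}
We take $f=f^*$ with $\|f\|\le\lambda$, and look for barriers of the form $P_tf$ plus a positive correction. All $\mathcal O$-symbols in this section have absolute constants.

\subsection{A convenient parametrization}

In the criterion (\ref{crit}) we write
\begin{equation}
\lambda=2a\nu\,(4\pi)^a\,\mu\ ,\qquad y=a\nu\,\chi\ .
\label{param}
\end{equation}
Since $2-\sigma=2a/\alpha$, its conclusion becomes
\begin{equation}
\frac{\CC}{\Cvar}\le\frac{\chi^\sigma\,\mu_0^{2-\sigma}}{\mu^2}\ ,\qquad \mu_0=\frac{\Gamma^{\alpha+1}}{a\nu(4\pi)^\alpha}\ .
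\label{ratio}
\end{equation}
With $\theta=\pi/(\alpha+1)$, the reflection formula reads $\Gamma(1-D/2)\,\Gamma(1+D/2)=\alpha\theta/\sin\theta$. Hence
\begin{equation}
\mu_0=\frac\alpha a\Big(\frac\alpha{\alpha+1}\Big)^\alpha\Big(\frac\theta{\sin\theta}\Big)^{\alpha+1}=\frac1\rme+\mathcal O\Big(\frac1\alpha\Big)\ .
\label{mu0}
\end{equation}
For large $\alpha$ we must therefore reach $\mu=1/\rme-\mathcal O(1/\alpha)$, with $\chi$ bounded.

\subsection{Small dimensions}
\label{ss.small}

For $\alpha<10$ a rough barrier suffices, of a kind used for semilinear heat equations \cite{RS}. Let $F=P_t(f^2)$. Then $F\le\lambda^2(2\pi t)^{-2a}$. The Cauchy--Schwarz inequality and $u\,\rme^{-u/2}\le1$ give
\begin{equation}
(P_tf)^2\le F\ ,\qquad |\nabla P_tf|^2\le\frac Ft\ ,\qquad |\nabla F|^2\le\frac Ft\,\lambda^2(2\pi t)^{-2a}\ .
\end{equation}
Take $\bar f=P_tf+(2\pi t)^aF/\lambda$. Then
\begin{equation}
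|\nabla\bar f|^2\le\frac{4F}t\ ,\qquad \Big(\partial_t-\frac\Delta2\Big)\bar f=\frac{a(2\pi t)^a}\lambda\,\frac Ft\ ,\qquad \bar f\le2\lambda(2\pi t)^{-a}\ .
\end{equation}
For $\lambda=\frac12a\nu(2\pi)^a$, that is $\mu=2^{-a-2}$, this is a barrier as long as $t^{\alpha-a}\le1$.

If $\sigma>0$ we take $T=1$ and get $-\CE\le a\nu$, so $\chi=1/\sigma$. If $\sigma=0$ we let $T\to\infty$ and get $-\CE\le0$. Since $\sigma^{-\sigma}\le\rme^{1/\rme}$, the bound (\ref{ratio}) is at most an absolute constant for $\frac14\le\alpha<10$. In this range $2-D>2/11$, so (\ref{A}) holds there.

From now on $\alpha\ge10$, and hence $a\ge10$.

\subsection{The gradient of the smoothed potential}

We introduce
\begin{equation}
s=\frac{\vec r^{\,2}}{4t}\ ,\qquad \bar a=\frac{d+1}4\ ,\qquad v(s)=(1+s/\bar a)^{-\bar a}\ .
\end{equation}
We claim that for every rotation invariant $f$, and at fixed $t$,
\begin{equation}
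|\partial_sP_tf|\ \le\ \|f\|\,(4\pi t)^{-a}\sqrt{1+2/d}\ v(s)\ .
\label{env}
\end{equation}

Write $P_tf=\int fk_s$, where $k_s$ is the heat kernel averaged over the directions of $\vec r$. Let $\gamma$ be the cosine of the angle between two independent random directions, and let a bar over an expression denote its average. Then
\begin{equation}
\int k_sk_{s'}=(4\pi t)^{-2a}\ \overline{\exp\big(-s-s'+2\gamma\sqrt{ss'}\big)}\ .
\end{equation}
We apply $\partial_s\partial_{s'}$ at $s=s'$. The density of $\gamma$ is proportional to $(1-\gamma^2)^{(d-3)/2}$, so integration by parts gives $\overline{\gamma\,h(\gamma)}=\overline{(1-\gamma^2)h'(\gamma)}/(d-1)$. We obtain
\begin{equation}
\|\partial_sk_s\|^2=(4\pi t)^{-2a}\ \overline{\Big[(1-\gamma)^2+\frac{1-\gamma^2}{d-1}\Big]\rme^{-2s(1-\gamma)}}\ .
\end{equation}
The two weights in the bracket have averages $1+1/d$ and $1/d$. Under either weight, $b=(1-\gamma)/2$ has a Beta$(i,j)$ distribution with $i+j=4\bar a$ and $i\ge2\bar a$. If $Z$ is an independent Gamma$(i+j)$ variable, then $bZ$ is a Gamma$(i)$ variable. Jensen's inequality in $Z$ gives
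\begin{equation}
\overline{\rme^{-4sb}}\ \le\ \overline{\rme^{-sbZ/\bar a}}\ =\ (1+s/\bar a)^{-i}\ \le\ v^2\ .
\end{equation}
Now (\ref{env}) follows from the Cauchy--Schwarz inequality.

\subsection{A self-similar barrier}

At $\epsilon=0$ the potential may be concentrated at any scale, or at many scales at once. We therefore use a correction that treats all scales alike:
\begin{equation}
\bar f=P_tf+2a\nu\,t^{-a}\,\phi(s)+\Lambda(t)\ ,\qquad \phi,\Lambda\ge0\ .
\label{ansatz}
\end{equation}
Let $U(s)\ge\mu\sqrt{1+2/d}\ v(s)$. Direct differentiation, together with (\ref{param}) and (\ref{env}), gives
\begin{align}
\Big(\partial_t-\frac\Delta2\Big)\bar f&=-2a^2\nu\,t^{-a-1}\,\CL\phi+\Lambda'\ ,\\
\frac{|\nabla\bar f|^2}{2N}&\le2a^2\nu\,t^{-a-1}\,t^{\alpha-a}\,s\,(U+|\phi'|)^2\ ,
\end{align}
where
\begin{equation}
\CL\phi=\phi+\phi'+\frac sa\Big(\phi'+\frac12\phi''\Big)\ .
\end{equation}
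Consider a pair $(\phi,U)$ of non-negative functions, with $\phi$ bounded, $C^1$ and piecewise $C^2$. We call it \textit{admissible} if
\begin{equation}
s\,(U+|\phi'|)^2\ \le\ \min\big(\tfrac12,\,-\CL\phi\big)\ .
\label{adm}
\end{equation}
For an admissible pair, (\ref{ansatz}) is a barrier for all $T$ if we choose $\Lambda(0)=0$ and $\Lambda'=a^2\nu\,t^{-a-1}(t^{\alpha-a}-1)_+$. The first two terms of (\ref{ansatz}) vanish uniformly as $T\to\infty$. Hence (\ref{flow}) gives
\begin{equation}
-\CE[-f]\ \le\ \Lambda(\infty)=a\nu\,\frac{\alpha-a}{2a-\alpha}\ \le\ \sigma\,a\nu\ ,
\end{equation}
and (\ref{ratio}) holds with $\chi=1$.

Admissible pairs form a convex set. Moreover, $\log(1+u)\ge u-u^2/2$ implies $\rme^{-s}/v\ge1-s^2/2\bar a$, that is
\begin{equation}
v\ \le\ \rme^{-s}+\frac{s^2v}{2\bar a}\ .
\label{split}
\end{equation}
We can therefore treat the two terms of (\ref{split}) separately. Only the first one has to be treated sharply.

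\subsection{The leading profile}

We solve the problem exactly at $a=\infty$, and then bound the error. Put $p=1$ for $s\le\frac12$. For $s>\frac12$ define $p(s)\in(0,1)$ by
\begin{equation}
s=\frac{p-1-\log p}{(1-p)^2}=\sum_{k\ge0}\frac{(1-p)^k}{k+2}=\int_0^1\frac{u\,\rmd u}{1-u(1-p)}\ .
\label{pdef}
\end{equation}
For $s>\frac12$, the quantity $w=2sp$ satisfies
\begin{equation}
w^3\le p\ ,\qquad w^2\le\tfrac43\,p\ .
\label{wp}
\end{equation}
The first inequality says that $2s\le p^{-2/3}$. Both sides are series in $1-p$ starting with $1$. The ratios of successive coefficients are $\frac{k+2}{k+3}$ and $\frac{k+2/3}{k+1}$, and the first ratio is the smaller one. The second inequality is Cauchy--Schwarz applied to the integral in (\ref{pdef}), which gives $s^2\le1/(3p)$.

Let $q=\rme^{-1-s}$. Differentiating and rearranging (\ref{pdef}) we find, for $s>\frac12$,
\begin{equation}
-p'=\frac{p(1-p)}{1-w}\ ,\qquad \log\frac pq=w+p\Big(1-\frac w2\Big)\ \ge\ w\ .
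\label{pprime}
\end{equation}
For all $s\ge0$ define
\begin{equation}
\phi_1=p-sp^2-q\ .
\end{equation}
By (\ref{pprime}), $\phi_1'=q-p\le0$, and this also holds for $s\le\frac12$. Thus $\phi_1$ is $C^1$. It tends to $0$ at infinity, so it is non-negative. It obeys $\phi_1+\phi_1'=-sp^2$.

It remains to bound the $1/a$ term of $\CL$. For $s<\frac12$ we have $\phi_1'+\frac12\phi_1''=q/2-1<0$. For $s>\frac12$, (\ref{wp}) and (\ref{pprime}) give
\begin{align}
\phi_1'+\frac12\phi_1''&=\frac p2\left[\frac qp+\frac{1-p}{1-w}-2\right]\nonumber\\
&\le\frac p2\left[\Big(1-w+\frac{w^2}2\Big)+(1+w+w^2)-2\right]=\frac34\,p\,w^2\ \le\ p^2\ .
\end{align}
Hence $-\CL\phi_1\ge(1-1/a)\,sp^2$. Since $q+|\phi_1'|=p$ and $sp^2\le\frac12$, the pair
\begin{equation}
(1-1/a)\ \big(\phi_1,\ \rme^{-1-s}\big)
\label{pair1}
\end{equation}
is admissible. The factor $1/\rme$ that appears here is the one required by (\ref{mu0}).

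\subsection{The remainder}

Let $\phi_2=v^{3/2}$ and $u=(1+s/\bar a)^{-1}$. Then $\phi_2'=-\frac32u\,\phi_2$ and $\phi_2''\le3u^2\phi_2$. Using $s/a\ge(1-u)/u$, we get
\begin{equation}
\frac{\CL\phi_2}{\phi_2}\le1-\frac32\Big[u+\frac sa\,u(1-u)\Big]\le1-\frac32\big[u+(1-u)^2\big]\le-\frac18\ .
\end{equation}
Since $\bar a\ge10$, we have $v^{1/2}\le(1+s/10)^{-5}$. Therefore
\begin{equation}
s\Big(\frac{s^2v}2+|\phi_2'|\Big)^2\ \le\ \frac{s\,(s^2+3)^2}{4\,(1+s/10)^5}\ \phi_2\ .
\end{equation}
The fraction on the right is bounded, and $\phi_2\le1$. For a small absolute constant $c_*>0$, the pair
\begin{equation}
c_*\,\big(\phi_2,\ s^2v/2\big)
\label{pair2}
\end{equation}
is thus admissible.

We now take the convex combination of (\ref{pair1}) and (\ref{pair2}) with weights proportional to $\rme/(1-1/a)$ and $1/(c_*\bar a)$. By (\ref{split}) it satisfies $U\ge\mu\sqrt{1+2/d}\ v$, with
\begin{equation}
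\frac1\mu=\sqrt{1+\frac2d}\left[\frac\rme{1-1/a}+\frac1{c_*\bar a}\right]=\rme+\mathcal O\Big(\frac1\alpha\Big)\ .
\end{equation}
We insert this, $\chi=1$, (\ref{mu0}) and $\sigma<1/(2\alpha)$ into (\ref{ratio}), and obtain $\CC/\Cvar\le1+\mathcal O(1/\alpha)$. By (\ref{mono}) the same bound holds for all smaller $d$. Finally, $2-D=2/(\alpha+1)\le8/d$ whenever $d\le4\alpha$. This completes the proof of (\ref{A}).

\section{The limit $\epsilon\to0$ and the large orders}
\label{s.orders}

\subsection{Comparison with a massive membrane}

Let $\varrho=\CV^{-1}\int_x\delta^d(\,\cdot-\vec r(x))$ be the normalized density of the membrane. For fixed $\eta>0$ put $X=\|P_\eta\varrho\|$. Then $X^2\le\delta_{2\eta}(0)$, and
\begin{equation}
X^2-(2\ell)^{D_0}\,\delta_{2\eta}(0)\ \le\ \beta_\eta/\CV^2\ \le\ X^2\ .
\label{Xbeta}
\end{equation}
Let primes refer to a membrane with spectral dimension $D'$, and with the same $D_0$ and $d$. Suppose that $\omega\le\omega'+m^2$ on all modes for large $L$. We claim that
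\begin{equation}
\limsup_{\CV\to\infty}\frac1\CV\log\big\langle\rme^{\lambda\CV X}\big\rangle\ \le\ \sup_{\|V\|\le\lambda}\big(-\CE'[V]\big)+\CE'_m[0]\ .
\label{comp}
\end{equation}
By (\ref{dos}), the last term is a constant times $m^{D'}$.

Up to a factor $2$, $\rme^{\lambda\CV X}$ equals $\cosh(\lambda\CV X)$, which is a series in $X^2$ with positive coefficients. By (\ref{det}) with $\ell=0$, we may therefore replace $\omega$ by the larger kernel $\omega'+m^2$. This monotonicity of moments is also used in \cite{CLRS}.

In the massive theory, the average of $\exp(\frac{m^2}4\int_x\vec r^{\,2})$ is at most $\rme^{c\CV}$. The event $\int\vec r^{\,2}\varrho>R$ thus has probability at most $\rme^{(c-m^2R/4)\CV}$. Since $X$ is bounded, this event is negligible for large $R$.

The probability measures with $\int\vec r^{\,2}\varrho\le R$ form a weakly compact set, which $P_\eta$ maps continuously into $L^2$. Given $\zeta>0$, there are therefore finitely many unit vectors $\psi_j\in L^2$, independent of $\CV$, such that on this set
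\begin{equation}
X\le\zeta+\max_j\int\varrho\,P_\eta\psi_j\ .
\end{equation}
Each $V_j=-\lambda P_\eta\psi_j$ is a potential of norm at most $\lambda$. The massive average of $\exp(-\int_xV_j)$ grows with $\CV$ at the rate $\CE'_m[0]-\CE'_m[V_j]\le\CE'_m[0]-\CE'[V_j]$. Summing over $j$ and letting $\zeta\to0$ proves (\ref{comp}).

\subsection{Limit $\epsilon\to0$}

Fix $d$. Then $\epsilon\to0^+$ means that $D$ decreases to $D'=2d/(d+4)$. Let $\CC'$ be the constant at $D'$. It is positive and finite by (\ref{A}).

Let $V$ satisfy $\CE'[V]<0$. Then $\CE'_m[V]<0$ for some $m>0$. By Appendix~\ref{a.limit}, $\CE_m[V]$ is continuous in $D$. Hence $\CE[V]\le\CE_m[V]\le-c$ for $D$ close to $D'$, and $\CC\ge2(c/\sigma)^\sigma/\|V\|^2$. Since $(c/\sigma)^\sigma\to1$, optimizing over $V$ gives $\liminf\CC\ge\CC'$.

For the converse we use (\ref{dos}). For $k\ne0$ it gives $\omega=\kappa\,(\omega')^{D'/D}$, with $\kappa=(c_{D'}/c_D)^{2/D}$. Put $m^2=\kappa^{D/(D-D')}$, which stays bounded as $D\to D'$. If $\omega'\ge m^2$ then $\omega\le\omega'$, and otherwise $\omega\le m^2$. The zero mode obeys $\omega(0)\le m^2$ for large $L$. Thus (\ref{comp}) applies.

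Take $\lambda^2<2/\CC'$. The supremum in (\ref{comp}) then vanishes, so the right-hand side is at most a constant $c$, independent of $D$, $\lambda$ and $\eta$. For $\|V\|\le\lambda$ we have $-\int_xP_\eta V(\vec r)\le\lambda\CV X$, and $P_\eta V\to V$ uniformly as $\eta\to0$. Hence $-\CE[V]\le c$. The criterion (\ref{crit}), with $\lambda^2\to2/\CC'$, gives
\begin{equation}
\CC\ \le\ (c/\sigma)^\sigma\,\CC'\ .
\end{equation}
This proves (\ref{B}). Combining it with (\ref{A}), we obtain
\begin{equation}
\lim_{d\to\infty}\ \lim_{\epsilon\to0}\ \frac{\CC}{\Cvar}\ =\ \lim_{\epsilon\to0}\ \lim_{d\to\infty}\ \frac{\CC}{\Cvar}\ =\ 1\ .
\label{exchange}
\end{equation}

\subsection{Large orders}

Let $\epsilon>0$. We evaluate the $n$-th order on a membrane of volume $\CV=n$, and write $\mom{Y}=\langle|Y|^n\rangle^{1/n}$. By (\ref{zn}), scaling and Stirling's formula,
\begin{equation}
c_n(\ell)=\tfrac12\,\rme^{2-\sigma}\,\mom{\beta/n^2}\,\big(1+o(1)\big)\ .
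\label{cn}
\end{equation}
Appendix~\ref{a.smooth} shows that for large $n$
\begin{equation}
\mom{\beta-\beta_\eta}\ \le\ c\,\eta^\kappa\,n^2\ ,
\label{smooth}
\end{equation}
with $c,\kappa>0$ independent of $n$ and $\eta$. We fix $\lambda^2=2/\CC$.

For the upper bound we use (\ref{comp}) with $D'=D$ and $m\to0$. By (\ref{Keller}) its right-hand side is at most $\sigma$. Since $X^{2n}\le(2/\rme\lambda)^{2n}\,\rme^{n\lambda X}$, we get
\begin{equation}
\limsup_{n\to\infty}\ \mom{X^2}\ \le\ 2\,\CC\,\rme^{\sigma-2}\ .
\end{equation}
We combine this with (\ref{Xbeta}), (\ref{cn}) and (\ref{smooth}), and let $\eta\to0$. This gives $\limsup_nc_n(\ell)\le\CC$ for every allowed $\ell$.

For the lower bound, fix a small $\zeta>0$. Take a nearly optimal $V$ in (\ref{Cdef}), dilated so that $\|V\|=\lambda$. Put $f=-P_\eta V$ and $\Pi(u)=-\CE_m[-uf]$. For suitable $V$, and small enough $\eta$ and $m$,
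\begin{equation}
\Pi(1)\ge\sigma-\zeta^2\ ,\qquad\text{while}\qquad \Pi(u)\le\sigma u^{2/\sigma}\quad\text{for }u>0
\end{equation}
by (\ref{Keller}). These choices do not depend on $\ell$. It follows that $\Pi(1\pm\zeta)-\Pi(1)\le\pm2\zeta+\mathcal O(\zeta^2)$.

Let $Y=\int\varrho f$, and weight the free measure by $\exp(\CV Y-\frac{m^2}2\int_x\vec r^{\,2})$. By the exponential Chebyshev inequality, the event $|Y-2|\le c\zeta$ has weighted probability tending to $1$, for a constant $c$ that depends only on $\sigma$. On this event the weight is at most $\rme^{\CV(2+c\zeta)}$, and the total weight is $\rme^{\CV(\Pi(1)+o(1))}$. The free probability of the event is therefore at least $\rme^{\CV(\sigma-2-\mathcal O(\zeta))}$ for large $\CV$.

On the same event, $Y\le\lambda X$ gives $X^2\ge2\,\CC\,(1-c\zeta)$. Using $\mom\beta\ge\mom{\beta_\eta}$, (\ref{Xbeta}) and (\ref{cn}), we find
\begin{equation}
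\liminf_{n\to\infty}c_n(\ell)\ \ge\ \Big[\CC\,(1-c\zeta)-\tfrac12(2\ell)^{D_0}\delta_{2\eta}(0)\Big]\,\rme^{-\mathcal O(\zeta)}\ .
\end{equation}
We let $\ell\to0$, or put $\ell=0$ if $\epsilon>D$, and then let $\zeta\to0$. This proves (\ref{C}), and the statement that follows it.

\subsection{Discussion of the results}

\noindent
(1) The bound (\ref{A}) concerns the supremum over all potentials. It thus excludes that some other instanton, for instance one that is anisotropic or spread over many scales, changes the leading behavior at large $d$.

\medskip\noindent
(2) The constant $\CC$ may depend on $D_0$, but $K$ does not. Manifolds of the same spectral dimension therefore have the same large order constant up to a factor $1+K/d$.

\medskip\noindent
(3) The estimate of \cite{DW98} for the optimal order of the $\epsilon$-expansion uses $\Cvar$ in place of $\CC$ at $\epsilon=0$. By (\ref{A}), this replacement causes a relative error $\mathcal O(2-D)$. The other hypotheses behind that estimate are not addressed here.

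\medskip\noindent
(4) The formal first correction of \cite{DW98} to $\CC/\Cvar$ is about $15/d$ at $\epsilon=0$. This suggests that the rate in (\ref{A}) is optimal. Our constant $K$ can be read off from Sect.~\ref{s.upper}, but it is far larger, and the bound is not numerically useful at small $d$. For polymers in $d=4$, Sect.~\ref{ss.small} gives $\CC/\Cvar\le\pi^4$, whereas the exact value is $3/2$.

\medskip\noindent
(5) The function $\mathcal Z(g)$ is analytic for $\mathrm{Re}\,g>0$. Since $\beta\ge0$, its $n$-th Taylor remainder there is at most $|z_n||g|^n\le c^n\,n!\,|g|^n$. These are the hypotheses of the Nevanlinna--Sokal theorem \cite{Sokal}. The series (\ref{zn}) is therefore Borel summable to $\mathcal Z(g)$, for $\epsilon>0$ and every allowed $\ell$. For the renormalized Edwards model, Borel summability was established by Westwater \cite{West}.

\section{Conclusion}
\label{s.concl}

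We have determined the large order constant of the SAM model up to a factor $1+\mathcal O(1/d)$, uniformly in $\epsilon\ge0$. We have shown that it is continuous at $\epsilon=0$, which gives the exchange of limits (\ref{exchange}) conjectured by David and Wiese. We have also identified it with the growth rate of the perturbative coefficients, without any assumption on the analytic structure of $\mathcal Z(g)$ at negative coupling.

The following questions remain open.

\noindent
- Our proofs use a positive measure. They do not apply directly to the series defined by dimensional continuation, whose multi-loop integrals need not agree with ours.

\noindent
- For $\epsilon\le D$ we let $n\to\infty$ before removing the cutoff. The opposite order requires counterterms, and we have not treated it. The same holds for the large orders of the $\epsilon$-expansion itself.

\noindent
- We control $\CC$, but not the individual terms of its $1/d$ expansion. Whether the IR divergences cancel at each order beyond the first is not decided by our results.

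\noindent
- Our estimates do not reach the power of $n$ and the amplitude in front of (\ref{law}), which were computed semiclassically in \cite{DW98,DW05}.

\appendix

\section{The thermodynamic limit}
\label{a.limit}

We show that $\CE_m[V]$ exists and is continuous in $D$. For $V=0$ this follows from the Gaussian integral. It remains to study
\begin{equation}
F_L(h)=\frac1\CV\log\big\langle\rme^{-\int_xV(\vec r_h)}\big\rangle\ ,
\end{equation}
where $\vec r_h$ is white noise filtered by the Fourier multiplier $h=(\omega+m^2)^{-1/2}$. By uniform approximation we may take $V$ Lipschitz, with constant $B$.

Let $h'$ be another multiplier, applied to the same noise. Suppose that $|h-h'|\le\zeta<\frac12$ on all modes, and that $\CV^{-1}\sum_k|h-h'|^2\le\zeta^2$. Then $J=\int_x|\vec r_h-\vec r_{h'}|$ has mean at most $\zeta\sqrt d\,\CV$. As a function of the noise, it has Lipschitz constant at most $\zeta\sqrt\CV$. Gaussian concentration gives, for $u>0$,
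\begin{equation}
\log\langle\rme^{uJ}\rangle\le\CV\big(u\zeta\sqrt d+u^2\zeta^2/2\big)\ .
\end{equation}
We apply H\"older's inequality with exponents $1/(1-\zeta)$ and $1/\zeta$, and take $u=B/\zeta$. This gives
\begin{equation}
|F_L(h)-F_L(h')|\le\zeta\,\big(2\sup|V|+B\sqrt d+B^2/2\big)\ .
\label{stab}
\end{equation}

The function $h(k)$ is continuous and decays as $|k|^{-D_0/D}$, with $D_0/D>D_0/2$. It can be approximated, uniformly and in $L^2$, by the Fourier transform $h'$ of a smooth even function of compact support. The sums over modes converge to integrals, and the value on the zero mode tends to $1/m$. Hence the hypotheses of (\ref{stab}) hold for large $L$.

The field $\vec r_{h'}$ has a finite range $R$. We tile the torus by boxes of side $L_1$, separated by corridors of width $R$. The boxes are independent and $V$ is bounded. Thus $F_L(h')$ differs from the corresponding quantity for one box by $\mathcal O(R/L_1+L_1/L)$. It follows that $F_L(h')$ converges, and by (\ref{stab}) so does $F_L(h)$.

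Finally, $h$ depends continuously on $D$, both uniformly and in $L^2$. By (\ref{stab}) the limit is continuous in $D$.

\section{Removing the smoothing}
\label{a.smooth}

We prove (\ref{smooth}), with $\CV=n$ large. Let $H=D_0/D-D_0/2$, so that $dH=(2-\sigma)D_0$.

\subsection*{Local nondeterminism}

We need a version of the inequality of Berman and Pitt \cite{BP}. Take distinct points $z_i$ on the torus. Let $l_i=l(z_i)$ be the distance from $z_i$ to its nearest neighbor, truncated at $1$. Then, for one component of the field,
\begin{equation}
\Big\langle\Big(\sum_iu_i\,r(z_i)\Big)^2\Big\rangle\ \ge\ c\sum_iu_i^2\,l_i^{2H}\ ,
\label{LND}
\end{equation}
with $c$ independent of $L$ and of the number of points.

Indeed, for any test function $\varphi$ the left-hand side is at least $(\sum_iu_i\varphi(z_i))^2/\int\varphi\,\omega\varphi$. Take $\varphi=\sum_ib_i\,\varphi_0((x-z_i)/l_i)$, where $\varphi_0$ is smooth, supported in the ball of radius $\frac12$, and $\varphi_0(0)=1$. The supports of the terms are disjoint. For integer $j\ge0$ the Sobolev norms therefore obey
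\begin{equation}
\int\varphi\,(1-\Delta)^j\varphi\ \le\ c_j\sum_ib_i^2\,l_i^{D_0-2j}\ .
\end{equation}
By interpolation between weighted $\ell^2$ spaces this also holds for $j=D_0/D$. Thus $\int\varphi\,\omega\varphi\le c\sum_ib_i^2l_i^{-2H}$, and the choice $b_i=u_il_i^{2H}$ gives (\ref{LND}). In particular, the conditional variance of $r(z_1)$, given the other values, is at least $c\,l_1^{2H}$.

\subsection*{The moments}

Let $M$ be the even number among $n$ and $n+1$, and let $0<\eta'<\eta$. Restrict the pairs $(x,y)$ in $\beta_{\eta'}-\beta_\eta$ to a set $\Omega$, and call $I$ the $M$-th moment of the result. In Fourier space,
\begin{equation}
I=\int_{\Omega^M}\int\prod_{i=1}^M\frac{\rmd^d\vec k_i}{(2\pi)^d}\Big(\rme^{-\eta'\vec k_i^2}-\rme^{-\eta\vec k_i^2}\Big)\ \rme^{-\frac12\sum Q_{ij}\vec k_i\cdot\vec k_j}\ .
\end{equation}
For $0<\kappa\le1$, each bracket lies between $0$ and $(\eta\vec k_i^2)^\kappa$. We split the Gaussian factor into two equal factors. To one of them we apply (\ref{LND}), for the $2M$ points $x_i,y_i$. This bounds each $(\vec k_i^2)^\kappa$ by $c\,l(x_i)^{-2H\kappa}$. Integrating the other factor gives
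\begin{equation}
I\le(c\,\eta^\kappa)^M\int_{\Omega^M}(\det Q)^{-d/2}\prod_il(x_i)^{-2H\kappa}\ .
\label{Ibound}
\end{equation}

Order the points as $y_1,\dots,y_M,x_1,\dots,x_M$. Let $\hat l(z)$ be the distance from $z$ to the preceding points, truncated at $1$. Then $l(z)\ge\hat l(z')$, where $z'$ is the later of $z$ and its nearest neighbor. The number of points having a given nearest neighbor is bounded in terms of $D_0$. Hence the product in (\ref{Ibound}) is at most $\prod_z\hat l(z)^{-c_1\kappa}$, with $c_1$ depending only on $D$ and $D_0$.

Next, $\det Q$ is the product of the successive conditional variances of the $r(x_i)-r(y_i)$. Conditioning on all points that precede $x_i$ can only lower the $i$-th factor. Therefore
\begin{equation}
\det Q\ge\prod_ic\,\hat l(x_i)^{2H}\ .
\label{detQ}
\end{equation}
We distinguish two cases.

\begin{itemize}
\item If $\epsilon>D$, we take for $\Omega$ the whole domain and use (\ref{detQ}). The resulting power of each $1/\hat l$ is at most $dH+c_1\kappa$, and $dH<D_0$.
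\item If $\epsilon>0$ and $\ell>0$, we partition the domain into pieces $\Omega$, each contained in a product of two boxes at distance at least $\ell L/2\ge1$. The number of pieces does not depend on $n$. In each piece the $x$'s are far from the $y$'s. Conditioning on all the $x$'s then shows that (\ref{detQ}) also holds with $\hat l(y_i)$ in place of $\hat l(x_i)$. We take the geometric mean of the two bounds. The power of each $1/\hat l$ is now $dH/2+c_1\kappa$, and $dH/2<D_0$.
\end{itemize}

In both cases, for small $\kappa$, the integrand in (\ref{Ibound}) is at most $c^M\prod_z\hat l(z)^{-\gamma}$ with $\gamma<D_0$. We integrate the points from the last to the first. Each integration gives at most
\begin{equation}
\CV+2M\int_{|z|<1}|z|^{-\gamma}\ \le\ c\,n\ .
\end{equation}
Thus $I^{1/M}\le c\,\eta^\kappa n^2$. Summing over the pieces with Minkowski's inequality gives $\mom{\beta_{\eta'}-\beta_\eta}\le c\,\eta^\kappa n^2$. This shows that $\beta_\eta$ converges in the $n$-th moment, and by scaling it does so at any volume. Letting $\eta'\to0$ gives (\ref{smooth}).

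\end{document}
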